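\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\lel}{\mathscr{L}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\fs}{\operatorname{FS}}
\newcommand{\gram}{\operatorname{Gram}}

\title{Eigenvalue clusters of Landau Hamiltonians\\ and the transfinite diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

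\noindent\textbf{Abstract.}
A compactly supported perturbation of fixed sign splits each Landau level in $\real^{2n}$ into a cluster of eigenvalues, whose leading asymptotics does not depend on the perturbation.
We show that the next term is given by a transfinite diameter, which extends the planar theorem of Filonov-Pushnitski to all even dimensions and to arbitrary bounded potentials of this kind. For Lipschitz supports, we also prove a Weyl law with a power saving in the remainder.

\tableofcontents

\section{Introduction}

The subject of this paper is the spectrum of the Schr\"odinger operator with a constant magnetic field of full rank, called the \textit{Landau Hamiltonian}.
In suitable orthogonal coordinates $z_l = x_l + i y_l$ on $\real^{2n} = \comp^n$, it has the form
\begin{equation}
H_0 := \sum_{l = 1}^{n} \Big[ \Big( - i \partial_{x_l} + \frac{b_l}{2} y_l \Big)^2 + \Big( - i \partial_{y_l} - \frac{b_l}{2} x_l \Big)^2 \Big], \qquad b_1, \ldots, b_n > 0.
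\end{equation}
Its spectrum consists of the eigenvalues $\sum_l b_l (2 \beta_l + 1)$, $\beta \in \nat^n$, which have infinite multiplicity and are known as \textit{Landau levels}.
We fix a Landau level $\Lambda$, and denote by $\kappa$ the number of multi-indices $\beta$ which produce it.

By a \textit{Lipschitz compact} we mean the closure of a non-empty bounded open set with Lipschitz boundary.
We consider two types of perturbations $H$ of $H_0$.
\begin{itemize}
\item[(P)] $H = H_0 \pm V$, where $V \geq 0$ is bounded, measurable, compactly supported, and not almost everywhere zero.
\item[(O)] $H$ is the Dirichlet or the magnetic Neumann realization of $H_0$ outside a Lipschitz compact $K$. In this case we denote by $V$ the indicator function of $K$.
\end{itemize}
In both cases we set $E := \{ V > 0 \}$.
Eigenvalues of $H$ accumulate at $\Lambda$, from above for $H_0 + V$ and the Dirichlet problem, and from below for $H_0 - V$ and the Neumann problem.
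We fix a small open interval adjacent to $\Lambda$ on that side, and denote by $\lambda_1 \geq \lambda_2 \geq \cdots > 0$ the distances from $\Lambda$ to the eigenvalues of $H$ in this interval, counted with multiplicity.
Let $N(\varepsilon) := \# \{ j : \lambda_j > \varepsilon \}$.

When $V$ is bounded away from zero on some ball, it is known from Raikov-Warzel \cite{RW}, Melgaard-Rozenblum \cite{MR} and, for obstacles, from \cite{PR, Per, GKP} that
\begin{equation}\label{eq_lead}
N(\varepsilon) \sim \frac{\kappa}{n!} \Big( \frac{\ell}{\log \ell} \Big)^n, \qquad \ell := \log(\varepsilon^{-1}) \to \infty.
\end{equation}
Neither $V$ nor the strength of the field appears in (\ref{eq_lead}).
The problem we address is to find the first term of the asymptotics in which they do.

The answer involves a capacity from pluripotential theory.
Let $\lel$ be the Lelong class of plurisubharmonic (\textit{psh}) functions $u$ on $\comp^n$ with $u \leq \log_+ |z| + O(1)$.
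For a bounded measurable set $E \subset \comp^n$ of positive Lebesgue measure, consider the extremal function
\begin{equation}\label{eq_ue}
U_E := \sup \big\{ u \in \lel : u \leq 0 \text{ almost everywhere on } E \big\}.
\end{equation}
It is psh and differs from $\log_+ |z|$ by a bounded function, see Section \ref{sect_gram}.
We define $\capa(E) > 0$ by
\begin{equation}\label{eq_cap}
\log \capa(E) := \frac{1}{n} \sum_{i = 0}^{n} \int_{\comp^n} \big( \log_+ |z| - U_E \big) \, (dd^c U_E)^i \wedge (dd^c \log_+ |z|)^{n - i}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm_main}
For any $n \geq 1$, any Landau level $\Lambda$, and any perturbation of type {\rm (P)} or {\rm (O)},
\begin{equation}\label{eq_main}
\lim_{j \to \infty} \big( \Gamma(k_j + 1) \cdot \lambda_j \big)^{1 / k_j} = \frac{(b_1 \cdots b_n)^{1/n}}{2} \capa(E)^2, \qquad k_j := \Big( \frac{n! \, j}{\kappa} \Big)^{1/n}.
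\end{equation}
\end{thm}

\begin{rem}
a) If $\rho$ denotes the right-hand side of (\ref{eq_main}), then Stirling's formula turns Theorem \ref{thm_main} into the following refinement of (\ref{eq_lead}):
\begin{equation}
N(\varepsilon) = \frac{\kappa}{n!} \Big( \frac{\ell}{\log \ell} \Big)^n \Big( 1 + n \, \frac{\log \log \ell + 1 + \log \rho + o(1)}{\log \ell} \Big).
\end{equation}

b) Let $\delta$ denote the Fekete-Leja transfinite diameter, see (\ref{eq_delta}), and let $\ball \subset \comp^n$ be the closed unit ball.
By Lemma \ref{lem_transf}, any Lipschitz compact $K$ satisfies
\begin{equation}\label{eq_cap_delta}
\capa(K) = \delta(K) / \delta(\ball).
\end{equation}
Here $\delta(\ball) = \exp(-\frac{1}{2} \sum_{i = 2}^n \frac{1}{i})$, see \cite{Jed}.
For $n = 1$, (\ref{eq_cap_delta}) is the logarithmic capacity.
\end{rem}

We now compare Theorem \ref{thm_main} with earlier results.
For $n = 1$ and a potential bounded away from zero on a Lipschitz support, it is due to Filonov-Pushnitski \cite{FP}; see Parfenov \cite{Par} for a related result on widths of entire functions.
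For general $V$, \cite{FP} expresses the upper and lower limits at the lowest level through orthogonal polynomials, and bounds them by two capacities, which may differ.
Planar obstacles were treated by Pushnitski-Rozenblum \cite{PR}, Persson \cite{Per} and Goffeng-Kachmar-Persson Sundqvist \cite{GKP}.
The last two papers deal with all even dimensions, but they obtain the capacity term only for $n = 1$.
To our knowledge, for $n \geq 2$ nothing beyond (\ref{eq_lead}) was known, unless the variables separate.

Our approach is borrowed from the solution by Finski \cite{FinEntr} of Kolmogorov's problem on the metric entropy of bounded holomorphic functions.
There, holomorphic functions are replaced by polynomials of a degree adapted to $\varepsilon$, the entropy is written as a ratio of volumes of unit balls, and this ratio is computed by the Monge-Amp\`ere energy, following Berman-Boucksom \cite{BB}.
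A Landau level is a sum of $\kappa$ Fock spaces, and the $\lambda_j$ are essentially the squared semi-axes of an ellipsoid of entire functions, so the same three steps make sense here.

The new difficulty is one of precision.
Volumes control only products of eigenvalues, and the capacity enters $\log \lambda_j$ at a lower order, so the monotonicity of $\lambda_j$ is too weak to recover individual eigenvalues.
For $n = 1$, each degree contributes a single eigenvalue, which can be read off from an orthogonal polynomial.
For $n \geq 2$, the eigenvalues coming from about $k / \log k$ degrees around $k$ may be interlaced.
We deal with this by a Tauberian condition, obtained from multiplication by powers of a coordinate.
A second difficulty is that higher Landau levels involve derivatives, for which no Markov inequality is available on an arbitrary measurable set.
Here we use the quasi-continuity of $U_E$.

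For regular perturbations, the method of \cite{FinEntr} can be made quantitative, and it then gives much more than two terms.
Let $\phi(z) := \frac{1}{4} \sum_l b_l |z_l|^2$.
For a Lipschitz compact $K$ and $t \geq 0$, define
\begin{equation}\label{eq_ut}
u_t := \sup \big\{ u \text{ psh on } \comp^n : u \leq \phi, \ u|_K \leq - t \big\}, \qquad C_t(K) := \int_K (dd^c u_t)^n.
\end{equation}
This is an analogue of the Bedford-Taylor relative capacity, with the ambient domain replaced by the weight $\phi$.

\begin{thm}\label{thm_weyl}
Let $K$ be a Lipschitz compact.
Assume that $H$ is of type {\rm (O)} with obstacle $K$, or of type {\rm (P)} with $E = K$ and $\inf_K V > 0$.
Then for any Landau level, as $t \to \infty$,
\begin{equation}\label{eq_weyl}
N(e^{-2t}) = \frac{\kappa}{n!} \, C_t(K) + O \Big( \Big( \frac{t}{\log t} \Big)^{n - \frac{1}{2}} \Big).
\end{equation}
\end{thm}

\begin{rem}
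By (\ref{eq_lead}), the main term of (\ref{eq_weyl}) has order $(t / \log t)^n$.
Hence $C_t(K)$ captures the counting function up to a relative error smaller than every power of $1 / \log \ell$.
We do not know whether the exponent $n - \frac{1}{2}$ is optimal for $n \geq 2$.
\end{rem}

Here is the plan of the paper.
Section \ref{sect_balls} recalls two inequalities between volumes of unit balls and the Monge-Amp\`ere energy.
In Section \ref{sect_gram} we use them to compute Gram determinants on measurable sets, and in Section \ref{sect_taub} we pass from determinants to individual eigenvalues.
Section \ref{sect_mass} relates the counting function to $C_t(K)$.
Theorems \ref{thm_main} and \ref{thm_weyl} are proved in Section \ref{sect_landau}, and Section \ref{sect_gauss} gives an application to the Gaussian kernel.

\medskip
\noindent\textbf{Notation.}
We set $dd^c := \frac{i}{\pi} \partial \overline{\partial}$ and understand wedge products as in Bedford-Taylor \cite{BT}.
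The Lebesgue measure of $S$ is $|S|$, and integrals with no measure indicated are Lebesgue integrals.
The constant $C$ may change from line to line, but never depends on the degrees, on $j$, or on $t$.

Let $\poly_k$ be the space of holomorphic polynomials of degree $\leq k$ on $\comp^n$, and put
\[
d_k := \dim \poly_k = \binom{n + k}{n}, \qquad l_k := \sum_{|\alpha| \leq k} |\alpha| = \frac{n}{n + 1} k d_k.
\]
We write $\deg j := k$ if $d_{k - 1} < j \leq d_k$; thus $\deg j = (n! j)^{1/n} + O(1)$.
Hermitian forms are identified with their quadratic forms, and $\gram_k(\tau)$ is the Gram determinant of the monomials of degree $\leq k$ with respect to a form $\tau$.
The \textit{Fock space} $\fock$ consists of the entire functions with $\| f \|^2 := \pi^{-n} \int |f|^2 e^{-|z|^2} < \infty$.
It has the orthonormal basis $z^{\alpha} / \sqrt{\alpha!}$.

\section{Volumes of unit balls in spaces of polynomials}\label{sect_balls}

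This section provides a non-asymptotic substitute, on the projective space, for the theorem of Berman-Boucksom \cite[Theorem A]{BB} used in \cite{FinEntr}.

Let $\phi_0 := \frac{1}{2} \log(1 + |z|^2)$, and let $\mu_0 := (dd^c \phi_0)^n$ be the Fubini-Study probability measure.
Denote by $\lel^+$ the set of $u \in \lel$ such that $u - \phi_0$ is bounded.
These are the bounded psh weights on $\mathscr{O}(1)$ over $\mathbb{P}^n$.
The \textit{Monge-Amp\`ere energy} $\en$ on $\lel^+$ is determined by $\en(\phi_0) = 0$ and
\begin{equation}\label{eq_en}
\en(u) - \en(v) = \frac{1}{n + 1} \sum_{i = 0}^{n} \int (u - v) (dd^c u)^i \wedge (dd^c v)^{n - i}.
\end{equation}
It is non-decreasing, satisfies $\en(u + c) = \en(u) + c$, and is continuous along monotone sequences converging almost everywhere to an element of $\lel^+$.
Moreover,
\begin{equation}\label{eq_conc}
\int (u - v) (dd^c u)^n \leq \en(u) - \en(v) \leq \int (u - v) (dd^c v)^n;
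\end{equation}
see \cite{BB, GZ} for these facts.

For $u \in \lel^+$ and $k \geq 1$, define the form $\hilb_k(u)(P) := \int |P|^2 e^{-2ku} d\mu_0$ on $\poly_k$.
For a positive definite form $G$ on $\poly_k$ with an orthonormal basis $P_1, \ldots, P_{d_k}$, set
\[
L_k(G) := \frac{1}{2 k d_k} \log \frac{\vol \{ G \leq 1 \}}{\vol \{ \hilb_k(\phi_0) \leq 1 \}}, \qquad \fs_k(G) := \frac{1}{2k} \log \Big( \frac{1}{d_k} \sum_{i} |P_i|^2 \Big).
\]
The volume of $\{ G \leq 1 \}$ is inversely proportional to $\gram_k(G)$.
Thus $L_k$ is non-increasing, and $L_k(aG) = L_k(G) - \frac{\log a}{2k}$.
Note also that $\sum_i |P_i(z)|^2 = \sup \{ |P(z)|^2 : G(P) \leq 1 \}$.

\begin{prop}\label{prop_two}
For any $k \geq 1$, any $u \in \lel^+$ and any positive definite form $G$ on $\poly_k$,
\begin{equation}
\en(u) \leq L_k(\hilb_k(u)), \qquad L_k(G) \leq \en(\fs_k(G)).
\end{equation}
\end{prop}

Both inequalities are known.
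The first is essentially due to Berman \cite{Berman}, and the second is the minimizing property of balanced metrics of Zhang \cite{Zhang} and Donaldson \cite{Don}.
We recall the proofs in our normalization.

Call a path $(u_{\theta})_{\theta \in [0, 1]}$ in $\lel^+$ a \textit{subgeodesic} if $|u_{\theta} - u_{\theta'}| \leq C |\theta - \theta'|$ and the function $(z, \zeta) \mapsto u_{\operatorname{Re} \zeta}(z)$ is psh.
We need two facts.
First, $\en$ is convex along subgeodesics, and any two elements of $\lel^+$ are joined by a subgeodesic along which $\en$ is affine; see \cite[\S 2.2]{Bern15}, \cite[\S 6]{BBGZ}.
Second, $L_k \circ \hilb_k$ is convex along subgeodesics.
This is Berndtsson's positivity of direct images \cite[Theorem 1.2]{Bern09}, applied to $\mathscr{O}(k) = K_{\mathbb{P}^n} \otimes \mathscr{O}(k + n + 1)$ and the weight $k u_{\theta} + (n + 1) \phi_0$.
The smoothness assumed there is removed by convolution in $\theta$ and over ${\rm GL}_{n + 1}(\comp)$.

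\begin{proof}[Proof of Proposition \ref{prop_two}]
By unitary invariance, every $\hilb_k(\phi_0)$-orthonormal basis $P_i$ satisfies
\begin{equation}\label{eq_bal}
\textstyle \sum_i |P_i|^2 = d_k e^{2 k \phi_0}.
\end{equation}
Join $u_0 = \phi_0$ to $u_1 = u$ by a subgeodesic with $\en(u_{\theta}) = \theta \en(u)$.
Expand the Gram determinant of the $P_i$ to first order in $\theta$, with $k$ fixed.
By convexity, (\ref{eq_bal}) and (\ref{eq_conc}),
\[
\theta L_k(\hilb_k(u)) \geq L_k(\hilb_k(u_{\theta})) = \int (u_{\theta} - \phi_0) d\mu_0 + O(\theta^2) \geq \theta \en(u) + O(\theta^2).
\]
This gives the first inequality.

For the second one, choose the $P_i$ and $a_i \in \real$ so that the basis $e^{k a_i} P_i$ is $G$-orthonormal.
Then $L_k(G) = \frac{1}{d_k} \sum a_i$.
The path $w_{\theta} := \frac{1}{2k} \log ( \frac{1}{d_k} \sum e^{2 k \theta a_i} |P_i|^2 )$ is a smooth subgeodesic from $\phi_0$ to $\fs_k(G)$.
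By (\ref{eq_bal}), the derivative of the convex function $\en(w_{\theta})$ at $\theta = 0$ equals $\frac{1}{d_k} \sum a_i$, and the result follows.
\end{proof}

\section{Gram determinants and capacity of measurable sets}\label{sect_gram}

In this section we show that $\capa(E)$ governs the Gram determinants of Sobolev-type forms on $E$.
We fix a bounded measurable set $E \subset \comp^n$ with $|E| > 0$, and define, for $m \in \nat$,
\begin{equation}
\tau_{E, m}(f) := \sum_{|\alpha| \leq m} \int_E |\partial^{\alpha} f|^2, \qquad \tau_E := \tau_{E, 0}.
\end{equation}

\begin{prop}\label{prop_gram}
There is $A > 0$ such that $\tau_E \geq A^{-k} \tau_{\ball}$ on $\poly_k$ for all $k \geq 1$.
Moreover, for any $m \in \nat$,
\begin{equation}\label{eq_gram}
\lim_{k \to \infty} \Big( \frac{\gram_k(\tau_{E, m})}{\gram_k(\tau_{\ball})} \Big)^{\frac{1}{2 l_k}} = \capa(E).
\end{equation}
\end{prop}

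Envelopes of the type (\ref{eq_ue}) were studied by Guedj-Lu-Zeriahi \cite{GLZ}.
Their relation to $L^2$-norms on measurable sets, which corresponds to $m = 0$, appears in the work of Finski \cite{FinSmall} on semiclassical Toeplitz operators.
The higher Landau levels require $m > 0$.

Let us first justify the properties of $U_E$ stated in the Introduction.
The family $\{ u \in \lel : \sup_{\ball} u = 0 \}$ is bounded in $L^1_{\rm loc}$, and its elements are at most $\log_+ |z|$.
Hence
\begin{equation}\label{eq_comp}
u(z) \leq \frac{1}{|E|} \int_E u + C + \log_+ |z| \qquad \text{for all } u \in \lel.
\end{equation}
So the upper semicontinuous regularization $U_E^*$ lies in $\lel$.
By Choquet's lemma, it is almost everywhere the limit of a sequence of competitors in (\ref{eq_ue}), so it is itself a competitor and $U_E = U_E^*$.
If $E \subset R \ball$, then $U_E \geq \log_+ (|z| / R)$, and so $U_E \in \lel^+$.

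To handle derivatives, we use the following approximation of $U_E$.

\begin{lem}\label{lem_quasi}
For any $M, \eta > 0$, there are $u \in \lel^+$ and a compact set $K \subset \overline{E} \cap \{ U_E \leq 0 \}$ such that $u \leq U_E$, $\en(u) \geq \en(U_E) - \eta$, and $u \leq - M$ almost everywhere on $E \setminus K$.
\end{lem}

\begin{proof}
Take open balls $B \Subset B'$ with $\overline{E} \subset B$.
By the quasi-continuity of psh functions \cite{BT}, there are non-empty open sets $O_i \subset B$, $i \geq 1$, whose relative capacities in $B'$ tend to zero, such that $U_E$ is continuous on $B \setminus O_i$.
By the comparison of capacities of Alexander-Taylor \cite{AT}, $\sup_B U_{O_i} \to \infty$.
Passing to a subsequence, we assume that $\sup_B U_{O_i} \geq 4^i$, and set
\[
\chi := \sum_{i \geq 1} 2^{-i} \big( U_{O_i} - \sup_B U_{O_i} \big).
\]
The series converges in $L^1_{\rm loc}$, so $\chi \in \lel$.
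We have $\chi \leq 0$ on $B$, and hence $\chi \leq U_E$.
Since $U_{O_i} = 0$ on $O_i$, we also have $\chi \leq - 2^i$ on $O_i$.

As $\theta$ decreases to $0$, the functions $\max \{ (1 - \theta) U_E + \theta \chi, U_E - M \} \in \lel^+$ increase to $U_E$ almost everywhere.
Let $u$ be one of them, with $\theta$ so small that $\en(u) \geq \en(U_E) - \eta$.
Choose $i$ with $2^i \theta \geq M$, and let $K := \{ z \in \overline{E} \setminus O_i : U_E(z) \leq 0 \}$.
This set is compact by the choice of $O_i$.
Almost every point of $E \setminus K$ lies in $O_i \cap \{ U_E \leq 0 \}$, where $u \leq - M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_gram}]
Let $w_k := \fs_k(\tau_E)$, so that $\int_E e^{2 k w_k} = 1$.
By Jensen's inequality and (\ref{eq_comp}), $w_k \leq C + \log_+ |z|$.
Since $|P|^2 \leq d_k e^{2 k w_k} \tau_E(P)$ for $P \in \poly_k$, the first claim follows.

We now prove that
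\begin{equation}\label{eq_lk_lim}
\lim_{k \to \infty} L_k(\tau_{E, m}) = \en(U_E).
\end{equation}
Applied to $E$ and to $\ball$, this gives (\ref{eq_gram}), because $U_{\ball} = \log_+ |z|$ and, by (\ref{eq_cap}) and (\ref{eq_en}), $\en(U_{\ball}) - \en(U_E) = \frac{n}{n + 1} \log \capa(E)$.

The function $\sum_k k^{-2} e^{2 k w_k}$ is integrable on $E$, so $\limsup w_k \leq 0$ almost everywhere on $E$.
The functions $W_i := \max \{ U_E, (\sup_{k \geq i} w_k)^* \} \in \lel^+$ therefore decrease to a competitor in (\ref{eq_ue}), which must be $U_E$.
By Proposition \ref{prop_two},
\[
\limsup_{k \to \infty} L_k(\tau_{E, m}) \leq \limsup_{k \to \infty} L_k(\tau_E) \leq \limsup_{k \to \infty} \en(w_k) \leq \lim_{i \to \infty} \en(W_i) = \en(U_E).
\]

For the lower bound we may assume that $m \geq 1$.
Let $B \supset \overline{E}$ be an open ball, $a := \sup_B U_E$ and $M := 2 a m + 1$.
Fix $\eta > 0$, and take $u$ and $K$ from Lemma \ref{lem_quasi}.
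Let $P \in \poly_k$ satisfy $\hilb_k(u)(P) = 1$, and let $|\alpha| \leq m$.
We have $u \leq a$ on $B$ and, by upper semicontinuity, $u < \eta$ on a neighborhood of $K$.
Cauchy's estimates and the last property of $u$ give
\begin{equation}\label{eq_three}
\sup_E |\partial^{\alpha} P|^2 \leq C e^{2 a k}, \qquad \sup_K |\partial^{\alpha} P|^2 \leq C e^{2 \eta k}, \qquad \int_{E \setminus K} |P|^2 \leq C e^{- 2 M k}.
\end{equation}

Consider the set $Z := \{ z \in B : |\partial^{\alpha} P| > e^{M k} |P| \}$.
Factoring a non-zero $p \in \poly_k$ in the variable $z_l$, we see that $\int_B |\partial_l p / p| \leq C k$.
If $Z$ is non-empty, then $\partial^{\alpha} P / P$ is a product of at most $m$ such quotients, and at almost every point of $Z$ one of them exceeds $e^{M k / m}$ in modulus.
So $|Z| \leq C k e^{- M k / m} \leq C e^{- 2 a k}$.
Using the three bounds of (\ref{eq_three}) on $E \cap Z$, $K$ and $E \setminus (K \cup Z)$ respectively, we get $\int_E |\partial^{\alpha} P|^2 \leq C e^{2 \eta k}$.

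Thus $\tau_{E, m} \leq C e^{2 \eta k} \hilb_k(u)$ on $\poly_k$.
Proposition \ref{prop_two} yields $\liminf L_k(\tau_{E, m}) \geq \en(u) - \eta \geq \en(U_E) - 2 \eta$, which proves (\ref{eq_lk_lim}).
\end{proof}

\begin{rem}\label{rem_cap}
a) An invertible diagonal matrix $D$ multiplies $\gram_k(\tau_E)$ by $|\det D|^{2 l_k / n + 2 d_k}$. So $\capa(D E) = |\det D|^{1/n} \capa(E)$.

b) If the sets $E_i \subset E$ increase and $|E \setminus E_i| \to 0$, then $U_{E_i}$ decreases to a competitor in (\ref{eq_ue}), hence to $U_E$. So $\capa(E_i) \to \capa(E)$.
\end{rem}

We finally turn to a Lipschitz compact $K$ in a real Euclidean space.
For any multi-index $\alpha$ and any polynomial $p$ of degree $\leq k$, $k \geq 2$, in the real coordinates, we have the Markov-Nikolskii inequality
\begin{equation}\label{eq_markov}
\sup_K |\partial^{\alpha} p|^2 \leq k^C \int_K |p|^2.
\end{equation}
Indeed, by the cone condition, $K$ is a union of congruent copies of one convex body.
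On each of them, $\sup |\nabla p| \leq C k^2 \sup |p|$ by \cite{Wil}.
In particular, $|p|$ is at least half of its maximum on a subset of measure $\geq k^{-C}$, and (\ref{eq_markov}) follows.

Let ${\rm VDM}_k(\zeta_1, \ldots, \zeta_{d_k}) := \det (\zeta_i^{\alpha})_{i, |\alpha| \leq k}$.
The \textit{transfinite diameter} of a compact $K \subset \comp^n$ is
\begin{equation}\label{eq_delta}
\delta(K) := \lim_{k \to \infty} \max_{K^{d_k}} |{\rm VDM}_k|^{1 / l_k};
\end{equation}
the limit exists by Zakharyuta \cite{Zah}.
The next lemma is standard, and with (\ref{eq_gram}) it gives (\ref{eq_cap_delta}).

\begin{lem}\label{lem_transf}
Let $K$ be a Lipschitz compact in $\comp^n$ or in $\real^n \subset \comp^n$, and let $\tau(f) := \int_K |f|^2$ for the corresponding Lebesgue measure. Then $\gram_k(\tau)^{1 / (2 l_k)} \to \delta(K)$.
\end{lem}

\begin{proof}
We have $d_k! \gram_k(\tau) = \int_{K^{d_k}} |{\rm VDM}_k|^2$.
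By (\ref{eq_markov}) applied in each variable, this integral equals $\max |{\rm VDM}_k|^2 \cdot e^{O(d_k \log k)}$.
It remains to note that $d_k \log k = o(l_k)$.
\end{proof}

\section{Eigenvalue calculation through polynomial approximations}\label{sect_taub}

Our aim here is to show that Gram determinants determine the asymptotics of individual eigenvalues.
We call a non-negative Hermitian form $\tau$ on $\fock$ \textit{admissible} if there is $A \geq 1$ such that for all $f \in \fock$, $k \geq 1$ and $P \in \poly_k$,
\begin{equation}\label{eq_adm}
\tau(f) \leq A \sup_{|z| \leq A} |f|^2, \qquad \tau(P) \geq A^{-k} \tau_{\ball}(P), \qquad \tau(z_1 P) \leq A \tau(P).
\end{equation}
The forms $\tau_{E, m}$ are admissible by Cauchy's estimates, Proposition \ref{prop_gram} and the Leibniz rule.
By the first condition, $\tau$ defines a compact operator on $\fock$.
We denote its eigenvalues by $s_1(\tau) \geq s_2(\tau) \geq \cdots$.
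We denote the eigenvalues of the restriction of $\tau$ to $\poly_q \subset \fock$ by $s_j^q(\tau)$, with $s_j^q(\tau) := 0$ for $j > d_q$.

\begin{thm}\label{thm_taub}
Let $\tau$ be admissible, and assume that $(\gram_k(\tau) / \gram_k(\tau_{\ball}))^{1 / (2 l_k)} \to c > 0$. Then
\begin{equation}
\lim_{j \to \infty} \big( (\deg j)! \cdot s_j(\tau) \big)^{1 / \deg j} = c^2.
\end{equation}
\end{thm}

We drop $\tau$ from the notation.
The first step is to see that the eigenvalues of degree $k$ are already visible on polynomials of degree $k + O(k / \log k)$.

\begin{lem}\label{lem_trunc}
There is $A_1 \geq 1$ such that for $1 \leq k = \deg j \leq q$,
\begin{equation}\label{eq_rough}
A_1^{-k} / k! \leq s_j^q \leq s_j \leq A_1^k / k!,
\end{equation}
and for all $j, q \geq 1$,
\begin{equation}\label{eq_tail}
s_j^{1/2} \leq (s_j^q)^{1/2} + (A_1^q / q!)^{1/2}.
\end{equation}
Moreover, let $q(k) := k + \lceil (1 + 2 \log A_1) k / \log k \rceil$. Then for $k$ large enough,
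\begin{equation}\label{eq_four}
s_j \leq 4 s_j^{q(k)} \qquad \text{for all } j \leq d_k.
\end{equation}
\end{lem}

\begin{proof}
If $f$ is orthogonal to $\poly_{k - 1}$, then $|f(z)|^2 \leq \| f \|^2 \sum_{i \geq k} |z|^{2i} / i!$, and so $\tau(f) \leq A_1^k \| f \|^2 / k!$.
The min-max principle gives the upper bounds in (\ref{eq_rough}) and, with the triangle inequality for $\tau^{1/2}$, also (\ref{eq_tail}).
The form $\tau_{\ball}$ is diagonal in the basis of monomials, and
\begin{equation}\label{eq_ball}
s_j^q(\tau_{\ball}) = \pi^n / (n + \deg j)!, \qquad j \leq d_q.
\end{equation}
As $s_j^q \geq s_{d_k}^k$, the lower bound in (\ref{eq_rough}) follows from the second condition in (\ref{eq_adm}).

For $q = q(k)$, we have $q! / k! \geq k^{q - k} \geq e^k A_1^{2k}$ and $q = k + o(k)$.
So $A_1^q / q! \leq \frac{1}{4} A_1^{-k} / k! \leq \frac{1}{4} s_j$ for large $k$ and $j \leq d_k$.
Now (\ref{eq_four}) follows from (\ref{eq_tail}).
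\end{proof}

Define $g_j := \log ( (\deg j)! \cdot s_j ) - 2 \deg j \cdot \log c$.
The second step is a one-sided Tauberian condition for this sequence.

\begin{lem}\label{lem_slow}
There is $C > 0$ with the following property. If $0 < \eta \leq 1$, $k = \deg j$ is large enough, and $k < \deg j' \leq (1 + \eta) k$, then
\begin{equation}
g_{j'} \leq g_j + C \sqrt{\eta} \, k + C \log k.
\end{equation}
\end{lem}

\begin{proof}
Let $k' := \deg j'$, $\Delta := k' - k$, $q := q(k')$ and $D_i := d_i - d_{i - 1} = \binom{i + n - 1}{n - 1}$.
Since $q - k' = O(k / \log k)$, there is $C_1$ such that
\[
D_{q - i} \leq D_{k' - 1 - i} + C_1 D_k / \log k, \qquad 0 \leq i < \Delta.
\]
Set $h := \max \{ 0, \Delta - 1 - \lceil C_1 \Delta / \log k \rceil \}$. We claim that
\begin{equation}\label{eq_codim}
d_q - d_{q - h} \leq j' - j.
\end{equation}
This is clear if $h = 0$. Otherwise, since $D_i$ is non-decreasing,
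\[
d_q - d_{q - h} \leq \sum_{i = 0}^{h - 1} D_{k' - 1 - i} + (\Delta - 1 - h) D_k \leq \sum_{i = k + 1}^{k' - 1} D_i \leq j' - j.
\]

As $q - h \geq k$, there is a subspace $W \subset \poly_{q - h}$ of codimension $j - 1$ on which $\tau(P) \leq s_j \| P \|^2$.
By (\ref{eq_codim}), the subspace $z_1^h W \subset \poly_q$ has codimension at most $j' - 1$.
We have $\tau(z_1^h P) \leq A^h \tau(P)$ by (\ref{eq_adm}), and $\| z_1^h P \|^2 \geq h! \| P \|^2$ because $(\alpha_1 + h)! \geq h! \, \alpha_1!$.
By (\ref{eq_four}) and the min-max principle,
\[
s_{j'} \leq 4 s_{j'}^q \leq 4 A^h s_j / h!.
\]
Using $k'! / k! \leq (k')^{\Delta}$ and $h! \geq (h / e)^h$, we obtain
\[
g_{j'} - g_j \leq (\Delta - h) \log k' + h \log (k' / h) + C \Delta,
\]
where the middle term is zero if $h = 0$.
The first term is at most $C (\Delta + \log k)$ by the choice of $h$.
The middle term is at most $\sqrt{h k'}$.
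Since $h \leq \Delta \leq \eta k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_taub}]
Define $g_j^q$ as $g_j$, with $s_j^q$ in place of $s_j$.
The ratio $\gram_q(\tau) / \gram_q(\tau_{\ball})$ equals $\prod_{j \leq d_q} s_j^q(\tau) / s_j^q(\tau_{\ball})$.
So the assumption and (\ref{eq_ball}) give $\sum_{j \leq d_q} g_j^q = o(q^{n + 1})$.

Take $q = q(k)$.
By (\ref{eq_rough}), the terms with $d_k < j \leq d_q$ contribute $O(k^{n + 1} / \log k)$ to this sum.
By (\ref{eq_four}), $|g_j - g_j^q| \leq \log 4$ for $j \leq d_k$.
Hence
\begin{equation}\label{eq_ces}
\sum_{j \leq d_k} g_j = o(k^{n + 1}).
\end{equation}

Fix $0 < \eta \leq 1$ and let $k = \deg j$.
Consider the two sets of indices
\[
\{ i : k < \deg i \leq (1 + \eta) k \}, \qquad \{ i : k / (1 + \eta) \leq \deg i < k \}.
\]
For large $k$, each has at least $\eta k^n / C$ elements.
By (\ref{eq_ces}), the mean of $g_i$ over each of them is $o(k)$.
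Averaging Lemma \ref{lem_slow} over the first set gives $g_j \geq - C \sqrt{\eta} k - o(k)$.
Averaging it over the second set gives $g_j \leq C \sqrt{\eta} k + o(k)$.
As $\eta$ is arbitrary, $g_j = o(\deg j)$.
\end{proof}

\section{Counting function and Monge-Amp\`ere mass}\label{sect_mass}

This section contains the polynomial version of Theorem \ref{thm_weyl}.
We fix a Lipschitz compact $K \subset R \ball$, and take $\phi = |z|^2 / 2$ in (\ref{eq_ut}).
For large $t$ we set
\begin{equation}\label{eq_k_choice}
k := \lceil 5 t / \log t \rceil, \qquad h := t / \sqrt{k}, \qquad N_k(r) := \# \{ j : s_j^k(\tau_K) > e^{-2r} \}.
\end{equation}

\begin{prop}\label{prop_count}
As $t \to \infty$, we have $N_k(r) = \frac{1}{n!} C_t(K) + O(k^{n - \frac{1}{2}})$, uniformly for $|r - t| \leq h$.
\end{prop}

We begin with the envelopes $u_r$, $0 \leq r \leq 2t$.
The constant $-r$ is a competitor in (\ref{eq_ut}), so $u_r = - r$ on $K$.
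A psh function is the limit of its means over shrinking balls and is upper semicontinuous, and the interior of $K$ has positive lower density at each point of $K$.
It follows that $u_r^* = - r$ on $K$, and so $u_r = u_r^*$ is psh.

Let $\mu \geq e R^2$ solve $\mu \log (\mu / (e R^2)) = 4 t$.
Then $\mu \sim 4 t / \log t$, so $\mu < k$ for large $t$.
As a function of $\log |z|$, the expression $- 2t + \mu \log (|z| / R)$ is the tangent line to $\phi$ at $|z|^2 = \mu$.
Replacing $\phi$ by this expression on $\{ |z|^2 \leq \mu \}$, we get a competitor for $u_r$.
Hence
\begin{equation}\label{eq_contact}
u_r = \phi \quad \text{on } \{ |z|^2 \geq \mu \}.
\end{equation}
Let $\phi_k$ be the psh function equal to $\phi$ for $|z|^2 \leq k$, and to $\frac{k}{2} + \frac{k}{2} \log (|z|^2 / k)$ for $|z|^2 \geq k$.
Set
\[
v_r := \tfrac{1}{k} \min \{ u_r, \phi_k \}.
\]
Then $k v_r = u_r$ on $\{ |z|^2 \leq k \}$ and, by (\ref{eq_contact}), $k v_r = \phi_k$ on $\{ |z|^2 \geq \mu \}$.
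So $v_r \in \lel^+$, and in particular $C_r(K) \leq k^n$.

\begin{lem}\label{lem_mass}
The function $C_r(K)$ is non-decreasing in $r > 0$, and $C_r(K) / r^n$ is non-increasing.
For $0 \leq r < r' \leq 2t$,
\begin{equation}\label{eq_en_int}
k^{n + 1} \big( \en(v_r) - \en(v_{r'}) \big) = \int_r^{r'} C_x(K) dx.
\end{equation}
\end{lem}

\begin{proof}
The function $u_r - u_{r'} = k (v_r - v_{r'})$ is non-negative, equals $r' - r$ on $K$, and vanishes on $\{ u_{r'} = \phi \}$.
By balayage \cite[\S 9]{BT}, $(dd^c u_{r'})^n$ vanishes on the open set $\{ u_{r'} < \phi \} \setminus K$.
So (\ref{eq_conc}) gives
\[
(r' - r) C_r(K) \leq k^{n + 1} \big( \en(v_r) - \en(v_{r'}) \big) \leq (r' - r) C_{r'}(K).
\]
This proves the first claim and, by taking Riemann sums, (\ref{eq_en_int}).

For $a \geq 1$, the function $u_{ar} / a$ is a competitor for $u_r$, because $\phi \geq 0$.
It coincides with $u_r$ on $K$.
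If $v \leq u$ are locally bounded psh functions, then $(dd^c v)^n \leq (dd^c u)^n$ on $\{ u = v \}$, by the standard inequality for the Monge-Amp\`ere measure of a maximum \cite[Chapter 3]{GZ}.
Hence $C_{ar}(K) \leq a^n C_r(K)$.
\end{proof}

As in \cite[\S 2]{FinEntr}, we now consider the unit balls of the forms $G_r(P) := \| P \|^2 + e^{2r} \tau_K(P)$ on $\poly_k$.

\begin{lem}\label{lem_vol}
For large $t$ and $0 \leq r \leq 2t$, we have $|L_k(G_r) - \en(v_r)| \leq C \log k / k$.
\end{lem}

\begin{proof}
For $x := |z|^2 / k \geq 1$, we have $e^{2 (\phi_k - \phi)} = (x e^{1 - x})^k \leq x e^{1 - x}$.
Therefore $(1 + |z|^2)^{n + 1} e^{2 (\phi_k - \phi)} \leq C k^{n + 1}$ on $\comp^n$.
The density of $\mu_0$ is a multiple of $(1 + |z|^2)^{- n - 1}$.
Since $k v_r \leq \phi_k$ everywhere and $k v_r = - r$ on $K$, we get $G_r \leq k^C \hilb_k(v_r)$.
The first inequality of Proposition \ref{prop_two} gives the lower bound for $L_k(G_r)$.

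Now let $G_r(P) \leq 1$.
Then $|P| \leq e^{\phi}$ on $\comp^n$, and $|P| \leq k^C e^{-r}$ on $K$ by (\ref{eq_markov}).
So $\log |P| \leq u_r + C \log k$.
Also $\log |P| \leq \phi_k$, by the maximum principle outside the ball $\{ |z|^2 \leq k \}$.
Hence $\fs_k(G_r) \leq v_r + C \log k / k$, and the second inequality of Proposition \ref{prop_two} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_count}]
For $0 \leq r < r' \leq 2t$, since $\log (1 + x) = \log_+ x + O(1)$,
\[
2 k d_k \big( L_k(G_r) - L_k(G_{r'}) \big) = \sum_{j \leq d_k} \log \frac{1 + e^{2 r'} s_j^k(\tau_K)}{1 + e^{2 r} s_j^k(\tau_K)} = 2 \int_r^{r'} N_k(x) dx + O(d_k).
\]
By Lemmas \ref{lem_mass} and \ref{lem_vol}, this yields
\begin{equation}\label{eq_riesz}
\int_r^{r'} N_k(x) dx = \frac{d_k}{k^n} \int_r^{r'} C_x(K) dx + O(k^n \log k).
\end{equation}
We have $d_k / k^n = 1 / n! + O(1 / k)$.
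For $|x - t| \leq 2h$, the two monotonicity statements of Lemma \ref{lem_mass} and the bound $C_t(K) \leq k^n$ give $C_x(K) = C_t(K) + O(k^{n - 1/2})$.
Finally, $k^n \log k / h = O(k^{n - 1/2})$.

So for $|r - t| \leq h$, by (\ref{eq_riesz}), the means of $N_k$ over $[r - h, r]$ and over $[r, r + h]$ both equal $\frac{1}{n!} C_t(K) + O(k^{n - 1/2})$.
As $N_k$ is non-decreasing, $N_k(r)$ lies between these two means.
\end{proof}

\section{Estimates on the eigenvalues near a Landau level}\label{sect_landau}

We now prove Theorems \ref{thm_main} and \ref{thm_weyl} by comparing the $\lambda_j$ with eigenvalues of the forms studied above.
From now on we use the coordinates $\sqrt{b_l / 2} \, z_l$, denoted again by $z_l$.
Then $\phi = |z|^2 / 2$, the number $C_t(K)$ is unchanged, and by Remark \ref{rem_cap}a) the right-hand side of (\ref{eq_main}) becomes $\capa(E)^2$.

Recall the standard description of the Landau levels, see for instance \cite{MR}.
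On functions written as $\psi = F e^{- \phi}$, the operator $H_0$ acts on $F$ as $\sum_l b_l (2 \mathcal{N}_l + 1)$, where $\mathcal{N}_l := (\overline{z}_l - \partial_l) \overline{\partial}_l$.
Up to a constant factor, $\ker (H_0 - \Lambda)$ is identified isometrically with $\fock^{\kappa}$ by
\begin{equation}\label{eq_level}
f = (f_{\beta}) \mapsto \psi = F e^{- \phi}, \qquad F := \sum_{\beta} \frac{1}{\sqrt{\beta!}} (\overline{z} - \partial)^{\beta} f_{\beta},
\end{equation}
where $\beta$ runs over the $\kappa$ multi-indices producing $\Lambda$.
The summand with index $\beta$ is a joint eigenfunction of the $\mathcal{N}_l$ with eigenvalues $\beta_l$, and $\overline{\partial}{}^{\beta}$ maps it to $\sqrt{\beta!} f_{\beta}$.
By Lagrange interpolation in the $\mathcal{N}_l$,
\begin{equation}\label{eq_recover}
f_{\beta} = \mathcal{D}_{\beta} F
\end{equation}
for some differential operators $\mathcal{D}_{\beta}$ with polynomial coefficients.
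Let $m := 1 + \max |\beta|$.

\begin{prop}\label{prop_red}
There is a compact non-negative form $w$ on $\fock^{\kappa}$ and $C \in \nat$ such that
\begin{equation}\label{eq_red}
C^{-1} s_{j + C}(w) \leq \lambda_j \leq C s_{j - C}(w)
\end{equation}
for large $j$, and
\begin{equation}\label{eq_w}
C^{-1} \int V |F|^2 \leq w(f) \leq C \sum_{\beta} \tau_{E, m}(f_{\beta}).
\end{equation}
The upper bound in (\ref{eq_w}) holds for all $f$, and the lower bound holds on a subspace of finite codimension.
\end{prop}

Reductions of this type are well known, see \cite{RW, MR, PR, Per}.
We include the argument, which follows \cite{PR, Per}, to cover Lipschitz obstacles.

\begin{proof}
Fix $a > \sup V$, and let $\mathcal{R}_0 := (H_0 + a)^{-1}$ and $\mathcal{R} := (H + a)^{-1}$.
In the Dirichlet case we extend $\mathcal{R}$ by zero on $L^2(K)$.
In the Neumann case we add to $H$ the interior Neumann operator $H_K$, whose spectrum is discrete; this shifts the index of $\lambda_j$ by a constant.
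For the appropriate sign, $W := \pm (\mathcal{R}_0 - \mathcal{R})$ is non-negative.
We set $w(f) := \langle W \psi, \psi \rangle$, and check in each case that $W$ is compact and that (\ref{eq_w}) holds.
Note that $\mathcal{R}_0$ maps $L^2$ compactly to $H^1_{\rm loc}$.

For $H = H_0 \pm V$, both claims follow from the identity
\[
W = \mathcal{R}_0 V^{1/2} (1 \pm V^{1/2} \mathcal{R}_0 V^{1/2})^{-1} V^{1/2} \mathcal{R}_0.
\]

For obstacles, let $Q_0$ be the quadratic form of $H_0 + a$.
In the Dirichlet case, $\mathcal{R} g$ is the $Q_0$-orthogonal projection of $\mathcal{R}_0 g$ onto the functions vanishing on $K$.
So $\langle W g, g \rangle$ is the minimum of $Q_0$ over the functions equal to $\mathcal{R}_0 g$ on $K$.
By the Sobolev extension theorem, it is comparable to $\| \mathcal{R}_0 g \|_{H^1(K)}^2$, and both claims follow.

In the Neumann case, the form $Q$ of $H + a$ extends $Q_0$, and $\mathcal{R}_0 g$ is the $Q$-orthogonal projection of $\mathcal{R} g$ onto the domain of $Q_0$.
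So $\langle W g, g \rangle$ is the squared $Q$-norm of the functional $\xi \mapsto \langle g, \xi \rangle - Q(\mathcal{R}_0 g, \xi)$.
This functional vanishes on the domain of $Q_0$.
By Sobolev extension from the exterior of $K$, its norm is comparable to the norm of its restriction to $H^1(K)$, and this gives compactness.
For $g = \psi$, the restriction equals $(\Lambda + a)^{-1} (\Lambda - H_K) (\psi|_K)$ in the sense of forms.
Its norm is at most $C \| \psi \|_{H^1(K)}$.
It is at least $C^{-1} \| \psi \|_{L^2(K)}$ if $\psi|_K$ is orthogonal to the finite-dimensional space $\ker (H_K - \Lambda)$.
This proves (\ref{eq_w}).

Now write $\mp \mathcal{R} = T + W$ with $T := \mp \mathcal{R}_0$.
Let $x_0 := \mp (\Lambda + a)^{-1}$, and let $\Pi$ be the projection onto $\ker (T - x_0)$.
Fix $x_1 > x_0$ such that $]x_0, x_1]$ does not meet the spectrum of $T$.
By the Birman-Schwinger principle, the number of eigenvalues of $T + W$ in $]x_0 + \varepsilon, x_1]$ differs by a constant from the number of eigenvalues greater than $1$ of
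\[
W^{1/2} (x_0 + \varepsilon - T)^{-1} W^{1/2} = \varepsilon^{-1} W^{1/2} \Pi W^{1/2} + B_{\varepsilon}, \qquad - C W \leq B_{\varepsilon} \leq C W.
\]
By Weyl's inequalities, up to a bounded error, this number lies between $\# \{ j : s_j(w) > 2 \varepsilon \}$ and $\# \{ j : s_j(w) > \varepsilon / 2 \}$.
Since $x \mapsto (x + a)^{-1}$ is bi-Lipschitz near $\Lambda$, (\ref{eq_red}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The $j$-th eigenvalue of the sum of $\kappa$ copies of a form $\tau$ is $s_{\lceil j / \kappa \rceil}(\tau)$, and $\deg \lceil (j \pm C) / \kappa \rceil = k_j + O(1)$.
So Propositions \ref{prop_gram} and \ref{prop_red}, together with Theorem \ref{thm_taub} for $\tau_{E, m}$, show that the upper limit in (\ref{eq_main}) is at most $\capa(E)^2$.

For the lower limit, we use the Remez inequality of Brudnyi-Ganzburg \cite{BG} in the following form.
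For any $\eta > 0$ there is $\theta > 0$ such that, if $B \subset \real^{2n}$ is a ball and $S \subset B$ satisfies $|S| \geq (1 - 2 \theta) |B|$, then $\sup_B |p| \leq e^{\eta \deg p} \sup_S |p|$ for every real polynomial $p$.

Let $\gamma > 0$, and let $K' \subset E$ be a compact set of positive measure consisting of density points of $\{ V > \gamma \}$.
Fix $\eta > 0$, and cover $K'$ by finitely many balls $B$ with $|B \cap \{ V > \gamma \}| \geq (1 - \theta) |B|$.
Let $f \in \poly_q^{\kappa}$, $q \geq 2$.
By Chebyshev's inequality, $|F|^2 \leq C \int V |F|^2$ on a subset of $B$ of measure at least $(1 - 2 \theta) |B|$.
Since $|F|^2$ is a real polynomial of degree at most $2 (q + m)$, the Remez inequality bounds it on all of $B$.
By (\ref{eq_recover}) and (\ref{eq_markov}) on each $\overline{B}$, we get
\[
\sum_{\beta} \tau_{K'}(f_{\beta}) \leq q^C e^{2 \eta q} \int V |F|^2.
\]

Take $i := \lceil (j + C) / \kappa \rceil$, with $C$ large enough to absorb the shift and the codimension in Proposition \ref{prop_red}, and take $q := q(\deg i) \sim k_j$.
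By that proposition, the min-max principle and (\ref{eq_four}),
\[
\lambda_j \geq q^{-C} e^{- 2 \eta q} s_i^q(\tau_{K'}) \geq \tfrac{1}{4} q^{-C} e^{- 2 \eta q} s_i(\tau_{K'}).
\]
By Proposition \ref{prop_gram} and Theorem \ref{thm_taub}, the lower limit in (\ref{eq_main}) is at least $e^{- 2 \eta} \capa(K')^2$.
Let $\eta \to 0$.
By the Lebesgue density theorem, an increasing sequence of such sets $K'$ exhausts $E$ up to a null set.
Remark \ref{rem_cap}b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weyl}]
Take $k$ and $h$ as in (\ref{eq_k_choice}).
By (\ref{eq_markov}) and (\ref{eq_recover}), for $f \in \poly_k^{\kappa}$,
\[
\tau_{K, m}(f_{\beta}) \leq k^C \tau_K(f_{\beta}), \qquad \sum_{\beta} \tau_K(f_{\beta}) \leq k^C \int V |F|^2.
\]
Apply (\ref{eq_tail}) to $\tau_{K, m}$ with $q = k$.
Its last term equals $e^{- (5/2 + o(1)) t}$, which is negligible compared to $e^{-t}$.
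Hence Proposition \ref{prop_red} and the min-max principle give
\[
\kappa N_k(t - C \log t) - C \leq N(e^{-2t}) \leq \kappa N_k(t + C \log t) + C.
\]
Since $\log t = o(h)$, the result follows from Proposition \ref{prop_count}.
\end{proof}

\section{On the spectrum of the Gaussian kernel}\label{sect_gauss}

We end with an application of Theorem \ref{thm_taub} to a form supported on a totally real set.
Let $K \subset \real^n$ be a Lipschitz compact and $a > 0$.
Denote by $\nu_1 \geq \nu_2 \geq \cdots$ the eigenvalues of the operator on $L^2(K)$ with kernel $e^{- a |x - y|^2}$.
For an interval, the leading asymptotics of $\log \nu_j$ goes back to Widom \cite{Wid}.
As in (\ref{eq_lead}), it depends neither on $a$ nor on the interval.

\begin{thm}\label{thm_gauss}
With $k_j := (n! \, j)^{1/n}$, we have
\begin{equation}
\lim_{j \to \infty} \big( \Gamma(k_j + 1) \cdot \nu_j \big)^{1 / k_j} = 2 a \Big( \frac{\delta(K)}{\delta(\ball)} \Big)^2.
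\end{equation}
\end{thm}

\begin{proof}
A dilation multiplies all the $\nu_j$ by one constant, and $\delta$ is homogeneous of degree one.
So we may assume that $a = 1/2$.
The reproducing kernel of $\fock$ is $e^{z \cdot \overline{\zeta}}$.
Hence our operator equals $J J^*$, where $J : \fock \to L^2(K)$ is given by $J f := f e^{- |x|^2 / 2}$.
It follows that $\nu_j = s_j(J^* J)$ is comparable to $s_j(\tau)$, where $\tau(f) := \int_K |f|^2$.

The first and third conditions in (\ref{eq_adm}) are clear for $\tau$.
Since $K$ is non-pluripolar, $\delta(K) > 0$, and the Bernstein-Walsh inequality gives $\sup_{\ball} |P| \leq C^k \sup_K |P|$ on $\poly_k$.
Together with (\ref{eq_markov}), this is the second condition.
We conclude by Lemma \ref{lem_transf} and Theorem \ref{thm_taub}.
\end{proof}

\end{document}
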